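# Cancelling a convex factor from a spectral product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the Voronoi cell of a lattice in $\mathbb R^d$. We prove that if $A\times B$ is spectral, then $B$ is spectral. Here $B$ is any set of finite positive measure, and may be replaced by any finite measure. It follows that $A\times B$ is spectral if and only if both factors are, for every convex body $A$ of dimension at most five and for every zonotope. The same holds for every convex body that is not a counterexample to Voronoi's conjecture on parallelohedra. For indecomposable lattices we describe all spectra of the product, and show that the cell itself has a unique spectrum up to translation.

## 1. Introduction

Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A nonzero finite positive Borel measure $\nu$ is *spectral*, with *spectrum* $\Lambda$, if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\nu)$. A set $A$ is spectral if $\mu_A=1_A\,dx$ is. A product of spectral sets or measures is spectral.

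Kolountzakis [Ko] asked about the converse. He proved that if $A\times B$ is spectral and $A$ has a tight orthogonal packing region, then $B$ is spectral. He also showed that both factors are spectral when $A$ is a union of two intervals.

### Previous results

- The converse is false in general. Somlai [So] gave a counterexample in $\mathbb R^3\times\mathbb R^3$.
- Greenfeld and Lev proved it when $A$ is an interval [GL16] or a convex polygon in the plane [GL20].
- Kolountzakis, Lev and Matolcsi [KLM, Theorem 1.6], building on [LM], proved that if $A$ is a convex body and $A\times B$ is spectral, then $A$ is spectral. This is sometimes quoted as settling the convex case, but the theorem draws no conclusion about a general factor $B$.
- Ramabadran and van Vliet [RV] treated perturbed intervals. Kolountzakis, Lai, Lai and Li [KLLL] allowed the second factor to be a measure. Their first factor may be a cube, certain unions of intervals, or a measure whose Fourier zeros together with $0$ form a group. See also [Zh].
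- Greenfeld and Lev [GL17] proved that a spectral convex polytope of dimension $2$ or $3$ has a unique spectrum up to translation, unless it is a parallelogram or a prism.

Thus, for convex $A$, the spectrality of $B$ was known when $A$ is affinely a product of intervals and polygons. To my knowledge it was open for every other convex tile, including the rhombic dodecahedron and the truncated octahedron.

### New results

The *Voronoi cell* of a full-rank lattice $L\subset\mathbb R^d$ is
$$P=\{x:\ 2x\cdot v\le |v|^2\text{ for all }v\in L\}.$$
It tiles with $L$, so every coset of the dual lattice $L^*$ is a spectrum of $P$ [Fu].

Call a convex body *exceptional* if it tiles by translations but is not an affine image of a lattice Voronoi cell. No exceptional body is known, and Voronoi's conjecture says that none exists. There is none in dimension $d\le4$ [De] or $d=5$ [Ga]. In any dimension, there is none among zonotopes [Er] or primitive parallelohedra [Vo].

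**Theorem 1.** *Let $A\subset\mathbb R^d$ be a convex body that is not exceptional, and let $\nu$ be a nonzero finite positive Borel measure on $\mathbb R^m$. Then $\mu_A\times\nu$ is spectral if and only if $A$ and $\nu$ are both spectral.*

*In particular, let $B\subset\mathbb R^m$ have finite positive measure. Then $A\times B$ is spectral if and only if $A$ and $B$ are, in each of these cases:*

1. *$A$ is any convex body of dimension at most $5$;*
2. *$A$ is a zonotope of any dimension;*
3. *$A$ is the Voronoi cell of any lattice in any dimension.*

A lattice is *indecomposable* if it is not the orthogonal sum of two nonzero sublattices. Every lattice is an orthogonal sum $L_1\oplus\dots\oplus L_r$ of indecomposable ones, and its cell is the product of their cells.

**Theorem 2.** *Let $P$ be the Voronoi cell of $L=L_1\oplus\dots\oplus L_r$, with each $L_j$ indecomposable, and let $\nu$ be as above.*

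*(a) Let $W_j$ be any set of representatives of $\operatorname{span}(L_j)/L_j^*$, and put $W=W_1\times\dots\times W_r$. If $\Lambda$ is a spectrum of $\mu_P\times\nu$, then $\Lambda\cap(W\times\mathbb R^m)$ projects injectively onto a spectrum of $\nu$.*

*(b) Suppose $r=1$. Then $\Lambda$ is a spectrum of $\mu_P\times\nu$ if and only if there is an orthogonal decomposition $L^2(\nu)=\bigoplus_{\theta\in\mathbb R^d/L^*}K_\theta$ such that, for every $\lambda\in\mathbb R^d$, the family $\{e_\gamma:(\lambda,\gamma)\in\Lambda\}$ is an orthogonal basis of $K_{\lambda+L^*}$. Zero summands are allowed.*

Part (a) is an exact form of the cut-and-project construction in [Ko] and [GL20]. It holds for every spectrum and every position of the window, and needs no passage to a limit.

**Theorem 3.** *A spectral convex body that is not exceptional has a unique spectrum up to translation if and only if it is not affinely a product of two convex bodies of lower dimension.*

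I do not treat exceptional bodies, should any exist in dimension $d\ge6$. Theorems 1–3 as stated depend on no conjecture.

The proof has two independent parts. Section 2 shows that the cell of an indecomposable lattice has many facets that are "locked" by their neighbours. This is related to Magazinov's theorem [Ma] that a Voronoi cell whose facet vectors lie in two hyperplanes is a product, but that theorem is not used. Section 3 shows that each locked facet imposes an integrality condition on every vector-valued exponential basis. Section 4 combines the two.

## 2. Locked facets

Let $P$ be the Voronoi cell of $L$. For a face $G$, let $\operatorname{lin}G$ be the linear space parallel to its affine hull, and put
$$D(G)=\{v\in L:\ 2x\cdot v=|v|^2\text{ for all }x\in G\}.$$
These equations define the affine hull of $G$. Each $v\in D(G)$ is a nearest lattice point to every $x\in G$. Hence
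$$0\in D(G),\qquad \operatorname{span}D(G)=(\operatorname{lin}G)^\perp,\qquad G-\operatorname{conv}D(G)\subset P. \tag{1}$$
Every facet has the form $F_\tau=\{x\in P:2x\cdot\tau=|\tau|^2\}$ with $\tau\in L$, and $F_\tau-\tau=-F_\tau$.

A *ridge* of $F_\tau$ is a $(d-2)$-dimensional face of it. It lies in exactly one other facet of $P$. Call the ridge *oblique* if that other facet is not parallel to $\tau$. Call $F_\tau$ *locked* if no nonzero $s\in\tau^\perp$ is parallel to all its oblique ridges.

**Proposition 4.** *Let $L$ be indecomposable, let $M$ be a proper subgroup of $L$, and let $\tau$ be a shortest vector of $L\setminus M$. Then $F_\tau$ is a locked facet.*

**Proof.** Scale so that $|\tau|=1$. By minimality, $L\cap\mathbb R\tau=\mathbb Z\tau$. The case $d=1$ is then trivial, so let $d\ge2$.

Let $\pi$ be the orthogonal projection onto $H=\tau^\perp$. Then $\Gamma=\pi(L)$ is a full-rank lattice in $H$. For $v\in L$ define
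$$\omega(\pi v)=\rho(1-\rho),\qquad \rho=\operatorname{dist}(v\cdot\tau,\mathbb Z).$$
The function $\omega:\Gamma\to[0,\frac14]$ is well defined and even, and it vanishes exactly on $L\cap H$. It is subadditive because $\rho(1-\rho)$ is concave and increasing on $[0,\frac12]$. In particular, $\omega(a+y)=\omega(a)$ whenever $\omega(y)=0$.

The choice of $\tau$ gives
$$|a|^2>2\omega(a)\qquad(a\in\Gamma\setminus\{0\}). \tag{2}$$
To see this when $\omega(a)>0$, write $a=\pi v$ with $u=v\cdot\tau\in(0,1)$. One of $v$ and $\tau-v$ lies outside $M$. After replacing $a$ by $-a$ if necessary, we may assume that it is $v$. Then $|a|^2\ge1-u^2>2u(1-u)$.

For $0\le t\le2$ put
$$R_t=\{x\in H:\ 2x\cdot a\le|a|^2-t\omega(a)\text{ for all }a\in\Gamma\setminus\{0\}\}.$$
On any bounded set, all but finitely many of these inequalities are strict. By (2), $R_t$ is a polytope with $0$ in its interior in $H$. Say that $a$ is *active* at $x\in R_t$ if its inequality is an equality there.

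For $x\in H$, the point $x+\tau/2$ lies in $P$ exactly when
$$2x\cdot\pi v\le|\pi v|^2+(v\cdot\tau)^2-v\cdot\tau\qquad(v\in L).$$
Minimizing the right side over each fibre of $\pi$ gives $F_\tau=\tau/2+R_1$. So $F_\tau$ is a facet.

Suppose that $s\in H\setminus\{0\}$ is parallel to all oblique ridges of $F_\tau$. We will decompose $L$. The assumption is used through the following statement.

$(*)$ *If $a$ is the only active vector at some $x\in R_1$, and $\omega(a)>0$, then $a\cdot s=0$.*

Indeed, $x+\tau/2$ is relatively interior to a ridge whose normal in $H$ is $a$. If $F_v$ is the other facet through this ridge, then $\pi v$ is nonzero and active at $x$. So $\pi v=a$, and $v\cdot\tau\notin\mathbb Z$. The ridge is therefore oblique.

**Step 1.** *If $1<t\le2$, $\omega(a)>0$, and the inequality of $a$ defines a facet of $R_t$, then $a\cdot s=0$.*

Let $x$ be relatively interior to that facet. Suppose $a=b+c$ with $b,c\in\Gamma\setminus\{0\}$ and $b\cdot c\ge0$. Then
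$$2x\cdot a\le|b|^2+|c|^2-t\omega(b)-t\omega(c)\le|a|^2-2b\cdot c-t\omega(a)\le2x\cdot a.$$
So $b\cdot c=0$, and both $b$ and $c$ are active at $x$. But vectors active at $x$ are positive multiples of $a$, a contradiction.

Hence $a\cdot b<|b|^2$ for all $b\in\Gamma\setminus\{0,a\}$. This says that $a/2\in R_0$, with $a$ the only active vector. Then $a$ is also the only active vector at
$$\frac1t\,x+\Big(1-\frac1t\Big)\frac a2\in R_1,$$
and $(*)$ applies.

For $y\in\Gamma$ put $q_y(a)=|a|^2-y\cdot a$, and note that $q_y(y-a)=q_y(a)$. Call $y$ *good* if
$$\omega(y)=0\qquad\text{and}\qquad q_y(a)>2\omega(a)\quad\text{for all }a\in\Gamma\setminus\{0,y\}.$$
By (2), $0$ is good. If $y$ is good, so is $-y$.

**Step 2.** *Suppose $y\cdot s\ne0$, $\omega(y)=0$, and $q_y(a)>\omega(a)$ for all $a\in\Gamma\setminus\{0,y\}$. Then $y$ is good.*

Otherwise
$$t=\min\{q_y(a)/\omega(a):\ \omega(a)>0\}$$
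lies in $(1,2]$. Let $a$ attain the minimum. Then $y/2\in R_t$, and $y$, $a$, $y-a$ are all active there. Every active vector other than $y$ has $\omega>0$.

By (2), $q_y(a)=t\omega(a)<|a|^2$, so $y\cdot a>0$. Likewise $y\cdot(y-a)>0$. If $a=cy$ for a scalar $c$, then $0<c<1$ and $q_y(a)<0$, which is false. So $a$ is not parallel to $y$.

Consequently $y=a+(y-a)$ does not span an extreme ray of the normal cone of $R_t$ at $y/2$, and $y$ does not define a facet. By Step 1, every facet through $y/2$ has its normal in $s^\perp$. These normals generate the normal cone, which contains $y$. This contradicts $y\cdot s\ne0$.

For good $y$ define $\Phi_y(a)=q_y(a)^2-2\omega(a)^2$. This tends to infinity with $|a|$, and $\Phi_y(y-a)=\Phi_y(a)$.

**Step 3.** *Let $y$ be good, and let $N$ be a proper subgroup of $\Gamma$ containing $y$. Let $z$ minimize $\Phi_y$ on $\Gamma\setminus N$. Suppose that $z\cdot s\neq0$, and that either $y=0$ or $z\cdot y<|y|^2$. Then $z$ is good.*

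Write $q=q_y$ and $\alpha=\omega(z)/q(z)\in[0,\frac12)$. Note that $\Phi_y(z)>0$. For $a\notin N$ we have
$$q(a)\ge\big(\Phi_y(z)+2\omega(a)^2\big)^{1/2}.$$
The right side is a convex function of $\omega(a)$. At $\omega(z)$ it has value $q(z)$ and derivative $2\alpha$. Hence
$$q(a)-q(z)\ge2\alpha\big(\omega(a)-\omega(z)\big)\qquad(a\notin N). \tag{3}$$

Put $x=\frac12\big((1-\alpha)z+\alpha y\big)$. We claim that $x\in R_1$, with $z$ the only active vector. For $a\in\Gamma$ write $b=z-a$. Since $2q_z(a)=q(a)+q(b)-q(z)$, we have
$$w(a):=2\big(|a|^2-\omega(a)-2x\cdot a\big)=(1+\alpha)q(a)+(1-\alpha)\big(q(b)-q(z)\big)-2\omega(a).$$
Thus $w(z)=0$. We must show that $w(a)>0$ for $a\ne0,z$. At least one of $a,b$ lies outside $N$.

*Case $b\notin N$.* Apply (3) to $b$ and use $\omega(b)-\omega(z)\ge-\omega(a)$. This gives
$$w(a)\ge(1+\alpha)q(a)-2\alpha(1-\alpha)\omega(a)-2\omega(a)\ge(1+\alpha)\big(q(a)-2\omega(a)\big).$$
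The last expression is positive unless $a=y$. If $a=y$, then $y\neq0$, and directly $w(a)=2(1-\alpha)(|y|^2-z\cdot y)>0$.

*Case $a\notin N$.* Put $\Delta=\omega(a)-\omega(z)$, so that $\Delta\le\omega(b)$. Using $\alpha q(z)=\omega(z)$, then (3), and then $0<1-\alpha-\alpha^2\le1-\alpha$, we get
$$\begin{aligned}
w(a)&=(1+\alpha)\big(q(a)-q(z)\big)+(1-\alpha)q(b)-2\Delta\\
&\ge(1-\alpha)q(b)-2(1-\alpha-\alpha^2)\Delta\\
&\ge(1-\alpha)\big(q(b)-2\omega(b)\big).
\end{aligned}$$
The last expression is positive unless $b=y$. If $b=y$, then $y\ne0$ and $\Delta=0$, and the first line gives $w(a)=2(1+\alpha)(|y|^2-z\cdot y)>0$.

This proves the claim. Since $z\cdot s\ne0$, statement $(*)$ forces $\omega(z)=0$. Thus $\alpha=0$ and $x=z/2$. The claim now says that $q_z(a)>\omega(a)$ for all $a\neq0,z$. By Step 2, $z$ is good.

**Step 4.** Let $\mathcal Y$ be the set of good $y$ with $y\cdot s\ne0$. It is nonempty, by Step 3 with $y=0$ and $N=\Gamma\cap s^\perp$. Let $\langle\mathcal Y\rangle$ be the group it generates, and put
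$$V=\operatorname{span}\mathcal Y,\qquad N=\langle\mathcal Y\rangle+(\Gamma\cap V^\perp).$$

Suppose $N\ne\Gamma$, and let $z_0$ minimize $\Phi_0$ on $\Gamma\setminus N$. Since $z_0\notin V^\perp$, some $y\in\mathcal Y$ has $y\cdot z_0>0$. Then $0\le q_y(z_0)<|z_0|^2$, so $\Phi_y(z_0)<\Phi_0(z_0)$.

Let $z$ minimize $\Phi_y$ on $\Gamma\setminus N$. The vector $y-z$ is also a minimizer and $y\cdot s\ne0$, so we may assume $z\cdot s\ne0$. If $z\cdot y\ge|y|^2$, then $q_y(y-z)\ge|y-z|^2$, and so
$$\Phi_y(z)=\Phi_y(y-z)\ge\Phi_0(y-z)\ge\Phi_0(z_0)>\Phi_y(z_0).$$
This is impossible. Hence $z\cdot y<|y|^2$, and Step 3 gives $z\in\mathcal Y\subset N$, a contradiction.

So $N=\Gamma$. The orthogonal projection of $L$ onto $V$ is therefore $\langle\mathcal Y\rangle$. This group lies in $L$, because $\omega$ vanishes on $\mathcal Y$. Hence $L=(L\cap V)\oplus(L\cap V^\perp)$. The first summand contains $\mathcal Y$ and the second contains $\tau$, contradicting indecomposability. ∎

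## 3. Vector-valued exponential bases

Let $K$ be a nonzero separable Hilbert space, with inner product linear in the first variable. A *$K$-basis* for a convex body $A$ is an orthonormal basis of $L^2(A;K)$ of the form
$$u_i(x)=e_{\lambda_i}(x)\,k_i,\qquad \lambda_i\in\mathbb R^d,\quad k_i\in K,\quad i\in I.$$
The $\lambda_i$ need not be distinct. After normalization, a spectrum of $\mu_A\times\nu$ gives a $K$-basis with $K=L^2(\nu)$.

We regard the $u_i$ as functions on all of $\mathbb R^d$. Translation multiplies each by a unimodular constant, so they form an orthonormal basis on every translate of $A$.

For the rest of this section, fix a $K$-basis for a Voronoi cell $P$.

**Proposition 5.** *If $F_\tau$ is a locked facet and $\langle k_i,k_j\rangle\ne0$, then $(\lambda_i-\lambda_j)\cdot\tau\in\mathbb Z$.*

### 3.1 Two tools

For compactly supported $f\in L^2(\mathbb R^d;K)$ put
$$Jf=\Big(\int\langle f(x),u_i(x)\rangle\,dx\Big)_{i\in I}.$$
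On functions supported in any one translate of $P$, the map $J$ is an isometry into $\ell^2(I)$. Hence $\|Jf\|\le C\|f\|$ for $f$ supported in a fixed bounded set, with $C$ depending only on that set.

**Lemma 6.** *If $f,g$ have compact supports and $\operatorname{supp}f-\operatorname{supp}g\subset\operatorname{int}(2P)$, then $\langle Jf,Jg\rangle=\langle f,g\rangle$.*

**Proof.** Since $P=-P$, compactness gives $r>0$ with the following property. For all $x\in\operatorname{supp}f$ and $y\in\operatorname{supp}g$, the balls of radius $r$ about $x$ and $y$ both lie in $P+(x+y)/2$. Split $f$ and $g$ into finitely many pieces with supports of diameter less than $r$. Each piece of $f$ and each piece of $g$ are supported in a common translate of $P$, where Parseval's identity applies. Sum over the pairs. ∎

Given a unit vector $n$, write $X_\varepsilon=X-[0,\varepsilon]n$. Let $\rho_\varepsilon$ be the uniform probability measure on the ball of radius $\sqrt\varepsilon$ about $0$ in $n^\perp$.

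**Lemma 7.** *Let $S$ be a $d$-dimensional convex polytope. Let $C$ and $C'$ be the faces on which $x\cdot n$ is largest and smallest. Then $\varphi_\varepsilon=(1_S-1_{S-\varepsilon n})*\rho_\varepsilon$ satisfies*
$$\|\varphi_\varepsilon-1_{C_\varepsilon}+1_{C'_\varepsilon}\|_2=o(\sqrt\varepsilon)\qquad(\varepsilon\to0).$$

**Proof.** Restricting to lines parallel to $n$ shows that
$$1_S-1_{S-\varepsilon n}=\sum_E\operatorname{sgn}(n_E\cdot n)\,1_{E_\varepsilon}\quad\text{a.e.},$$
where $E$ runs over the facets of $S$ and $n_E$ is the outer unit normal.

If $n_E\ne\pm n$, then $E_\varepsilon$ lies in a slab of width at most $\varepsilon$ transverse to $n^\perp$. So $1_{E_\varepsilon}*\rho_\varepsilon$ has supremum $O(\sqrt\varepsilon)$ and integral $O(\varepsilon)$. Its squared norm is $O(\varepsilon^{3/2})$.

If $n_E=\pm n$, continuity of translation in $L^2(n^\perp)$ gives $\|1_{E_\varepsilon}*\rho_\varepsilon-1_{E_\varepsilon}\|_2^2=o(\varepsilon)$. Finally, if $C$ or $C'$ is not a facet, its layer is a null set. ∎

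### 3.2 Orthogonality on a facet

For a polytope $G$ of any dimension, let $\sigma_G$ be Lebesgue measure of that dimension on $G$. Relations like the next one were used by Greenfeld and Lev [GL17, GL20], who obtained them through limits of translates of a spectrum. Here we need the relation for the original basis.

**Lemma 8.** *Let $F=F_\tau$ be a facet. If $(\lambda_i-\lambda_j)\cdot\tau\notin\mathbb Z$, then $\int\langle u_i,u_j\rangle\,d\sigma_F=0$.*

**Proof.** Apply Lemma 7 with $S=P$ and $n=\tau/|\tau|$, so that $C=F$ and $C'=F-\tau$. For every $y$, the vector $J(1_{P+y}u_i)$ is the $i$th unit vector of $\ell^2(I)$. Hence $J(\varphi_\varepsilon u_i)=0$.

Put $f_i=1_{F_\varepsilon}u_i$ and $\zeta_l=e_{\lambda_l}(\tau)$. Let $U$ be the diagonal unitary operator on $\ell^2(I)$ with entries $\zeta_l$. A change of variable gives
$$J(1_{F_\varepsilon-\tau}u_i)=\zeta_i^{-1}UJf_i.$$
By Lemma 7, $\|UJf_i-\zeta_iJf_i\|=o(\sqrt\varepsilon)$. The same holds for $j$. Since $Jf_i$ and $Jf_j$ have norm $O(\sqrt\varepsilon)$,
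$$\langle Jf_i,Jf_j\rangle=\langle UJf_i,UJf_j\rangle=\zeta_i\overline{\zeta_j}\,\langle Jf_i,Jf_j\rangle+o(\varepsilon).$$
As $\zeta_i\ne\zeta_j$, it follows that $\langle Jf_i,Jf_j\rangle=o(\varepsilon)$.

On the other hand, $|F_\varepsilon\setminus P|=o(\varepsilon)$. Parseval's identity on $P$ therefore gives
$$\langle Jf_i,Jf_j\rangle=\langle f_i,f_j\rangle+o(\varepsilon)=\varepsilon\int\langle u_i,u_j\rangle\,d\sigma_F+o(\varepsilon).$$
Comparing the two estimates proves the lemma. ∎

### 3.3 Passing to smaller faces

Fix a partition $I=I_1\sqcup I_2$. Call a finite real measure $\sigma$ of compact support *separating* if
$$\int\langle u_i,u_j\rangle\,d\sigma=0\qquad(i\in I_1,\ j\in I_2).$$
Equivalently, $\widehat\sigma(\xi)=\int e_\xi\,d\sigma$ vanishes on the set
$$\Xi=\{\lambda_i-\lambda_j:\ i\in I_1,\ j\in I_2,\ \langle k_i,k_j\rangle\ne0\}.$$
We call a function $\varphi$, a convex body $S$, or a polytope $G$ separating if $\varphi\,dx$, $1_S\,dx$, or $\sigma_G$ is. The property is preserved by translations, real linear combinations, and convolution with finite real measures of compact support.

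If a bounded real function $\varphi$ is separating, then
$$J(\varphi u_i)\in\ell^2(I_1)\quad(i\in I_1),\qquad J(\varphi u_j)\in\ell^2(I_2)\quad(j\in I_2). \tag{4}$$
By Parseval's identity on $P$, this implies
$$S,S'\subset P\text{ with }1_S,1_{S'}\text{ separating}\quad\Longrightarrow\quad1_{S\cap S'}\text{ is separating}. \tag{5}$$

**Lemma 9.** *Let $S\subset P$ be a separating $d$-dimensional convex polytope. Then every facet $C$ of $S$ that is not contained in $\partial P$ is separating.*

**Proof.** Let $n$ be the outer unit normal of $C$. Let $C'$ and $\varphi_\varepsilon$ be as in Lemma 7. The function $\varphi_\varepsilon$ is separating.

We first show that $x-S\subset\operatorname{int}(2P)$ for $x\in\operatorname{relint}C$, and also for $x\in\operatorname{relint}C'$ if $C'$ is a facet. Otherwise $x-y\in\partial(2P)$ for some $y\in S$. Then $x\in F$ and $y\in-F$ for some facet $F$ of $P$.

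- If $x\in\operatorname{relint}C$, then $C\subset F$.
- If $x\in\operatorname{relint}C'$ and $C'$ is a facet, then $C'\subset F$, so $F$ has outer normal $-n$. Since $S$ meets $-F$, we get $C\subset-F$.

Both conclusions contradict the hypothesis.

Fix $\eta\in(0,1)$. Choose compact sets $Z\subset\operatorname{relint}C$ and $Z'\subset\operatorname{relint}C'$ so that $C\setminus Z$ and $C'\setminus Z'$ have total $(d-1)$-volume less than $\eta^2$. Take $Z'=\emptyset$ if $C'$ is not a facet. Put $\psi_\varepsilon=1_{Z_\varepsilon}-1_{Z'_\varepsilon}$. For all small $\varepsilon$,
$$\|\psi_\varepsilon-\varphi_\varepsilon\|_2\le2\eta\sqrt\varepsilon,\qquad\operatorname{supp}\psi_\varepsilon-S\subset\operatorname{int}(2P),\qquad1_S\psi_\varepsilon=1_{Z_\varepsilon}\ \text{a.e.}$$

Let $Q$ be the orthogonal projection of $\ell^2(I)$ onto $\ell^2(I_2)$, and let $\Pi$ be the orthogonal projection onto $J(L^2(S;K))$. The matrix entries of $\Pi$ are $\int_S\langle u_i,u_j\rangle$. Since $S$ is separating, $\Pi$ commutes with $Q$.

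By Lemma 6, for every $l\in I$ and every $g$ supported in $S$,
$$\langle J(\psi_\varepsilon u_l),Jg\rangle=\langle\psi_\varepsilon u_l,g\rangle=\langle J(1_{Z_\varepsilon}u_l),Jg\rangle.$$
So $\Pi J(\psi_\varepsilon u_l)=J(1_{Z_\varepsilon}u_l)$. For $i\in I_1$, (4) now gives
$$\|QJ(1_{Z_\varepsilon}u_i)\|\le\|QJ(\psi_\varepsilon u_i)\|=\|QJ((\psi_\varepsilon-\varphi_\varepsilon)u_i)\|=O(\eta\sqrt\varepsilon).$$
Likewise $\|(1-Q)J(1_{Z_\varepsilon}u_j)\|=O(\eta\sqrt\varepsilon)$ for $j\in I_2$. The implied constants do not depend on $\eta$ or $\varepsilon$. Splitting the inner product over $I_1$ and $I_2$, we obtain
$$\int_{Z_\varepsilon}\langle u_i,u_j\rangle=\langle J(1_{Z_\varepsilon}u_i),J(1_{Z_\varepsilon}u_j)\rangle=O(\eta\varepsilon).$$
Divide by $\varepsilon$, let $\varepsilon\to0$, and then let $\eta\to0$. ∎

**Lemma 10.** *If a proper face $G$ of $P$ is separating, there is a subspace $V\subset\operatorname{lin}G$ such that*
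$$T_r(V)=\{x\in P:\operatorname{dist}(x,V)\le r\}$$
*is separating for all small $r>0$.*

**Proof.** We may assume $\Xi\ne\emptyset$, so that no vertex is separating. Let $G_0$ be a minimal nonempty separating face of $G$, and put $V=\operatorname{lin}G_0$. Write $G_0=x_0+P_0$ with $x_0\in V^\perp$ and $P_0\subset V$.

By (1), there is a cube $Y$ of full dimension in $V^\perp$ such that $S=G_0+Y\subset P$. Since $\sigma_S=\sigma_{G_0}*\sigma_Y$, the polytope $S$ is separating.

By minimality, for each facet $E$ of $G_0$ there is $\xi_E\in\Xi$ with $\widehat{\sigma_E}(\xi_E)\ne0$. Shrink $Y$ so that $\widehat{\sigma_Y}(\xi_E)\ne0$ for all of these finitely many $E$. Then the facet $E+Y$ of $S$ is not separating. By Lemma 9 it lies in $\partial P$.

Thus each facet inequality of $P_0$ in $V$, extended constantly along $V^\perp$, is valid on $P$. So the orthogonal projection of $P$ onto $V$ is contained in $P_0$. It equals $P_0$, because $G_0\subset P$. In particular $P_0=-P_0$.

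The set $\{y\in V^\perp:y+P_0\subset P\}$ is therefore convex and symmetric. It contains $x_0+Y$, so it is a neighbourhood of $0$ in $V^\perp$. For small $r$ it follows that
$$T_r(V)=P_0+\{y\in V^\perp:|y|\le r\}.$$
Lebesgue measure on this set is a convolution of $\sigma_{G_0}$ with a compactly supported measure, so it is separating. ∎

**Proof of Proposition 5.** Suppose that $\langle k_i,k_j\rangle\ne0$ and that $\xi=\lambda_i-\lambda_j$ satisfies $\xi\cdot\tau\notin\mathbb Z$. Take
$$I_1=\{l:(\lambda_l-\lambda_i)\cdot\tau\in\mathbb Z\},\qquad I_2=I\setminus I_1.$$
Then $\xi\in\Xi$. By Lemma 8, $F=F_\tau$ is separating.

For $0<h\le1$, the prism $F-[0,h]\tau$ lies in $P$ and is separating. Let $G$ be an oblique ridge of $F$. The facet $G-[0,h]\tau$ of the prism is not contained in $\partial P$, since neither facet of $P$ through $G$ is parallel to $\tau$. By Lemma 9 it is separating. Normalizing its measure and letting $h\to0$ shows that $G$ is separating.

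Apply Lemma 10 to $F$ and to each of its oblique ridges. This gives subspaces $V_0,\dots,V_p$. Their intersection is $\{0\}$ because $F$ is locked. By (5), the set $T=\bigcap_lT_r(V_l)$ is separating for all small $r$.

But $T$ is a neighbourhood of $0$ of diameter $O(r)$. So $\int_Te_\xi\ne0$ for small $r$, contradicting $\xi\in\Xi$. ∎

## 4. Proofs of the main theorems

**Proposition 11.** *Let $P$ be the Voronoi cell of an indecomposable lattice $L$, and let $(e_{\lambda_i}k_i)_{i\in I}$ be a $K$-basis for $P$. Then there is an orthogonal decomposition $K=\bigoplus_{\theta\in\mathbb R^d/L^*}K_\theta$ such that, for every $\lambda\in\mathbb R^d$, the family $(k_i:\lambda_i=\lambda)$ is an orthogonal basis of $K_{\lambda+L^*}$.*

**Proof.** Suppose $\lambda_i-\lambda_j\notin L^*$. Then
$$M=\{v\in L:(\lambda_i-\lambda_j)\cdot v\in\mathbb Z\}$$
is a proper subgroup of $L$. Proposition 4 gives a locked facet $F_\tau$ with $\tau\notin M$. Proposition 5 then gives $\langle k_i,k_j\rangle=0$.

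So the spaces $K_\theta=\overline{\operatorname{span}}\{k_i:\lambda_i\in\theta\}$ are mutually orthogonal. By completeness their sum is $K$.

Fix $\lambda\in\theta$. The vectors $k_i$ with $\lambda_i=\lambda$ are mutually orthogonal, because the corresponding $u_i$ are. Let $k\in K_\theta$ be orthogonal to all of them. Then $e_\lambda k$ is orthogonal to every $u_i$:

- if $\lambda_i=\lambda$ or $\lambda_i\notin\theta$, then $k\perp k_i$;
- otherwise $\lambda_i-\lambda\in L^*\setminus\{0\}$, and $e_\lambda\perp e_{\lambda_i}$ in $L^2(P)$.

Hence $k=0$. ∎

**Proof of Theorem 2.** The necessity in (b) is Proposition 11 with $K=L^2(\nu)$. For sufficiency, recall that each coset $\theta$ is a spectrum of $P$. So the exponentials indexed by $\Lambda\cap(\theta\times\mathbb R^m)$ form an orthogonal basis of $L^2(P;K_\theta)$. The orthogonal sum of these spaces is $L^2(\mu_P\times\nu)$.

For (a), write $P=P_1\times\dots\times P_r$, and put $\nu'=\mu_{P_2}\times\dots\times\mu_{P_r}\times\nu$. Apply (b) to $\mu_{P_1}\times\nu'$. The set $W_1$ contains exactly one point of each coset of $L_1^*$. So the points of $\Lambda$ with first component in $W_1$ project injectively onto a spectrum of $\nu'$. Repeat with $P_2,\dots,P_r$. ∎

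It remains to handle the factor $A$. We use the following result.

**Theorem** ([KLM, Theorem 1.4]). *Let $A\subset\mathbb R^d$ be a convex body. Suppose that $1_A*\beta=1_{\mathbb R^d\setminus A}$ a.e. for some positive locally finite measure $\beta$. Then $A$ is a polytope that tiles by translations.*

The next lemma extends the weak tiling condition of Lev and Matolcsi [LM] to $K$-bases.

**Lemma 12.** *A convex body $A$ that has a $K$-basis tiles by translations.*

**Proof.** Assume $0\in\operatorname{int}A$. Let $f_\varepsilon\in L^2(A;K)$ have norm $1$ and be supported in the closed ball $B_\varepsilon\subset A$ about $0$. The $u_i$ are orthonormal on every translate of $A$. So the expansion of $f_\varepsilon$ in the $u_i$ converges in $L^2_{\rm loc}(\mathbb R^d;K)$ to an extension $g_\varepsilon$ of $f_\varepsilon$, and $g_\varepsilon$ has norm $1$ on every translate of $A$.

The measures $\beta_\varepsilon=\|g_\varepsilon(-x)\|^2dx$ thus satisfy
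$$1_A*\beta_\varepsilon=1,\qquad\beta_\varepsilon(B_\varepsilon)=1.$$
They are uniformly bounded on compact sets. Let $\beta_0$ be a vague limit along a sequence $\varepsilon\to0$. Then $1_A*\beta_0=1$ a.e. and $\beta_0(\{0\})\ge1$. Apply the quoted theorem to $\beta=\beta_0-\delta_0$. ∎

**Proof of Theorem 1.** If both factors are spectral, the product of their spectra is a spectrum of $\mu_A\times\nu$.

Conversely, suppose $\mu_A\times\nu$ is spectral. By Lemma 12, $A$ tiles. Since $A$ is not exceptional, it is an affine image of a lattice Voronoi cell $P$, and so it is spectral. An affine change of the first variable shows that $\mu_P\times\nu$ is spectral. By Theorem 2(a), $\nu$ is spectral.

The three listed cases follow by taking $\nu=\mu_B$ and using [De], [Ga] and [Er]. ∎

**Proof of Theorem 3.** As above, we may assume that $A$ is the Voronoi cell of a lattice $L$. If $A$ is not affinely a product, then $L$ is indecomposable. Apply Proposition 11 with $K=\mathbb C$. Exactly one $K_\theta$ is nonzero, and the spectrum is that coset $\theta$ of $L^*$.

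Conversely, suppose that $A=A_1\times A_2$ after an affine change of variables. Both factors tile by Lemma 12. By the Venkov–McMullen theorem [Mc] they tile with lattices, so they have lattice spectra $\Lambda_1,\Lambda_2$. For $t\notin\Lambda_2$, both
$$\Lambda_1\times\Lambda_2\qquad\text{and}\qquad\big((\Lambda_1\setminus\{0\})\times\Lambda_2\big)\cup\big(\{0\}\times(\Lambda_2+t)\big)$$
are spectra of $A$. They are not translates of one another. ∎
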